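# Wave front sets of Hensel minimal p-adic distributions: holonomicity and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Cluckers proved that semialgebraic and subanalytic p-adic distributions of class $\mathscr C^{\exp}$ are WF-holonomic. We prove this in every 1-h-minimal structure, for a larger class of distributions, without analyticity or resolution of singularities. We then determine exactly which sets occur as wave front sets, both for the new class and for the original one.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with valuation ring $\mathcal O$ and uniformizer $\varpi$, where $|\varpi|=q^{-1}$. Give $F^n$ the maximum norm and the Haar measure with $\operatorname{vol}\mathcal O^n=1$. Write $B(x,r)$ for the closed ball of radius $r\in q^{\mathbb Z}$. Fix an additive character $\psi$ that is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. The results do not depend on this normalization.

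"Definable" allows parameters. A *manifold* is a definable strict $C^1$ submanifold of some $F^n$, of pure dimension [CHLR, §2.1]. This includes definable analytic submanifolds.

Let $u$ be a distribution on an open subset of $F^d$. A point $(x_0,\eta_0)$ with $\eta_0\neq0$ lies outside $\mathrm{WF}(u)$ if it has a neighbourhood $U_0\times V_0$ with the following property: for each test function $\varphi$ on $U_0$, one has $\widehat{\varphi u}=0$ on $\lambda V_0$ for all large $|\lambda|$. On manifolds, $\mathrm{WF}$ is defined by charts [He, CHLR]. A distribution on $X$ is *WF-holonomic* if its wave front set lies in a finite union of conormal bundles $CN_Y$ of definable submanifolds $Y\subset X$.

The *ball function* of a distribution $u$ on $X$ is
$$D_u(x,s)=u(\mathbf 1_{B(x,|s|)\cap X}),\qquad (x,s)\in X\times F^\times,$$
with value $0$ if the intersection is not compact. Given a class of functions $\mathcal A$, we say $u$ is *of class $\mathcal A$* if $D_u\in\mathcal A$. An *$\mathcal A$-locus* is a set $\{g\ne0\}$ with $g\in\mathcal A$. We regard $T^*X$ as a definable set by using definable charts (Lemma 8).

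### Known results

In the semialgebraic or subanalytic structure, $\mathscr C^{\exp}$ is the $\mathbb C$-algebra generated by the functions $|f|$, $\operatorname{ord}g$ and $\psi(h)$, with $f,g,h$ definable and $g$ nowhere zero.

- Aizenbud and Drinfeld [AD] proved that Fourier transforms of algebraic measures are WF-holonomic.
- Cluckers, Halupczok, Loeser and Raibaut proved that the wave front set of a $\mathscr C^{\exp}$-class distribution is a $\mathscr C^{\exp}$-locus [CHLR, Theorem 3.4.1, Remark 4.3.3].
- Aizenbud and Cluckers [AC] proved, using Hironaka's theorem, that every $\mathscr C^{\exp}$-class distribution on a definable analytic manifold is WF-holonomic. They also characterized the possible smooth loci.

To my knowledge, [AC] is still the strongest p-adic result; [Cl] is a recent survey of the area. Later work gives a real analogue [ACRS] and extends motivic integration to multiplicative characters [CLNV] and to Hensel minimal fields [SV].

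Two problems were left open in [AC]. The first is to generalize holonomicity to Hensel minimal structures (final remark of §8). The second is to find a precise criterion for a locus to be a wave front set (§1.4 and §2). We solve both for every fixed $F$, which is the setting of the main theorem of [AC]. We do not treat uniformity in $F$.

### New results

From now on $F$ carries a 1-h-minimal structure in the sense of [HM2]. Examples are the semialgebraic and subanalytic structures, and their expansions by arbitrary relations on the value group $\mathbb Z$ [HM1, HM2].

A *colouring* of a definable set $Z\subset F^m$ is a map $z\mapsto W_z\subset\mathbb Z^k$, where $W\subset Z\times\mathbb Z^k$ is definable. Membership in a definable set and the valuation of a definable function are colourings. Finitely many colourings can be combined into one.

A *frame* on $Z$ is a colouring together with finitely many definable *phases* $h_j:Z\to F$. A function is *adapted* to the frame if it has the form
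$$\sum_j c_j(z)\,\psi(h_j(z)),$$
where each $c_j(z)\in\mathbb C$ is an **arbitrary** function of the colour of $z$. Let $\mathcal E(Z)$ be the algebra of functions adapted to some frame.

This algebra contains $\mathscr C^{\exp}(Z)$. Even in the semialgebraic structure it also contains $\chi(f)$ for every quasi-character $\chi$, and $\Phi(\operatorname{ord}f_1,\dots,\operatorname{ord}f_k)$ for every $\Phi:\mathbb Z^k\to\mathbb C$. Distributions of class $\mathcal E$ on $F^d$ are stable under Fourier transform (§3).

**Theorem A.** *In every 1-h-minimal structure on $F$, every distribution $u$ of class $\mathcal E$ on a manifold $X$ is WF-holonomic. The submanifolds $Y$ can be chosen to depend only on $X$ and on a frame to which $D_u$ is adapted. In the semialgebraic and subanalytic structures, they can be chosen analytic if $X$ is analytic.*

**Theorem B.** *Let $\mathcal A$ be either $\mathscr C^{\exp}$ (semialgebraic or subanalytic) or $\mathcal E$ (in any 1-h-minimal structure). A set $\Gamma\subset T^*X\smallsetminus0$ is the wave front set of a distribution of class $\mathcal A$ on $X$ if and only if:*

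1. *$\Gamma$ is closed in $T^*X\smallsetminus 0$ and stable under scaling of covectors by $F^\times$;*
2. *$\Gamma$ lies in a finite union of conormal bundles of definable submanifolds;*
3. *$\Gamma$ is an $\mathcal A$-locus.*

*The distribution can then be chosen to have a continuous density.*

In particular, every definable set satisfying (1) and (2) occurs, for instance a single punctured line in one cotangent fibre. So these wave front sets need not be Lagrangian.

**Method.** We expand $u$ in an orthogonal basis of wave packets. Where the coefficients are nonzero, some definable phase must be an approximate primitive of the Liouville form $\xi\,dx$. We show that this is possible only near an isotropic set. Prescribing the coefficients gives the converse.

The use of wave packets is borrowed from real microlocal analysis [CF], and Lemma 4 is in the spirit of Yomdin's quantitative Sard theorem [Y]. Section 3 adapts the method of [CL, CGH]. Lemma 8 and the measures on strata in §7 adapt constructions from [AC].

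## 2. Tools from Hensel minimality

Let $P\subset F$ be finite and nonempty, and let $N\ge1$. The *$N$-balls of $P$* are the balls $B(t,q^{-N}\operatorname{dist}(t,P))$ for $t\notin P$. They partition $F\smallsetminus P$, and enlarging $P$ or $N$ refines the partition. The pigeonhole principle gives:

**(P)** If $q^e>\#P$, every ball of radius $\rho$ contains a ball of radius $q^{-e-N}\rho$ that lies in a single $N$-ball.

A *preparation* over a definable set $Y$ consists of an integer $N\geq1$ and definable functions $a_1,\dots,a_l:Y\to F$. Put $P_y=\{a_1(y),\dots,a_l(y)\}$.

Call a map $f$ on an open subset of $F^m$ *regular* if it is $C^1$ and locally satisfies
$$|f(z')-f(z)-df_z(z'-z)|\le C|z'-z|^2.$$
Regular maps are strict $C^1$. We use three known facts.

**(H1)** For every colouring of $Y\times F$ there is a preparation such that, for each $y$, the colour of $(y,t)$ is constant on each $N$-ball of $P_y$.

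**(H2)** For every definable $h:Y\times F\to F$ there is a preparation such that, on each $N$-ball of $P_y$, the function $h_y$ is $C^1$, $|h_y'|$ is constant, and $|h_y(t)-h_y(t')|=|h'_y|\,|t-t'|$.

**(H3)** A definable subset of $F^m$ with empty interior is nowhere dense, and is covered by finitely many graphs of definable functions of $m-1$ of the coordinates. Every definable map on $F^m$ is regular outside a closed, nowhere dense, definable set.

Fact (H1) is [HM2, 2.3.2–2.3.5]. Fact (H2) is the Jacobian property [HM2, §3.1], made uniform in $y$ by compactness. These sources give definable families of finite sets $P_y$ of bounded size. To enumerate them by definable functions, apply semialgebraic Skolem functions [vdD] to the coefficients of $\prod_{a\in P_y}(T-a)$.

Fact (H3) comes from dimension theory and generic Taylor approximation [HM2, §3.1], [AH, §3]. For the statement on graphs, induct on $m$: finite fibres over $F^{m-1}$ are handled by (H1), and the set of points with infinite fibre has empty interior.

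In the semialgebraic and subanalytic structures, (H3) holds with "analytic" in place of "regular" [SvdD, DvdD]. Making this replacement throughout gives the last sentence of Theorem A.

We record two consequences. First, an isometric embedding of a compact metric space into itself is onto. So in (H2), $h_y$ is either constant on a subball $B$ of an $N$-ball, or maps it onto a ball and preserves normalized Haar measure. Hence
$$\int_B\psi(h_y(t))\,dt=0\quad\text{if}\quad\operatorname{diam}h_y(B)=|h'_y|\operatorname{rad}B>1.\tag{1}$$

Second, let $\alpha$ range over a finite set of representatives of $\mathcal O^\times/(1+\varpi^N\mathcal O)$. Every $N$-ball of $P_y$ is one of the balls
$$B_{y,\beta}=a_i(y)+\alpha\varpi^e(1+\varpi^N\mathcal O),\qquad\beta=(i,\alpha,e),\quad e\in\mathbb Z.\tag{2}$$
This family is definable, because $\varpi^{\mathbb Z}(1+\varpi^N\mathcal O)$ has finite index in $F^\times$ and is therefore semialgebraic. We regard finite index sets as subsets of $\mathbb Z$.

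**Lemma 1 (large balls).** *For every colouring of $Y\times\mathcal O^m$ there is $\rho>0$ such that, for each $y$, the colour is constant on some ball of radius $\rho$ in $\mathcal O^m$.*

*Proof.* For $m=1$ use (H1) and (P). In general, apply the case $m-1$ with parameters $(y,z_1)$, obtaining $\rho_1$. Let $B_1,\dots,B_s$ be the balls of radius $\rho_1$ in $\mathcal O^{m-1}$, and fix $b_i\in B_i$. Colour $(y,z_1)$ by the set of $i$ for which $\{(y,z_1)\}\times B_i$ is monochromatic, together with the colours of all the points $(y,z_1,b_i)$. Apply the case $m=1$ to this colouring. It gives a monochromatic product $B\times B_i$, with the radius of $B$ independent of $y$. ∎

A *patch* is, up to permutation of coordinates, the graph of a regular definable map on an open subset of some $F^e$, $e\geq0$. We call these $e$ coordinates *free*.

**Lemma 2.** *Let $Z\subset F^m$ and $f:Z\to F^k$ be definable, and let $g\in\mathcal E(Z)$. Then $Z$ has a finite partition into patches on which $f$ is regular in the free coordinates and $g$ is locally constant.*

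*Proof.* Add the phases of $g$ to $f$. Let $\Omega$ be the set of interior points of $Z$ that avoid the exceptional set of $f$ in (H3) and at which the colouring of $g$ is locally constant. It is open and definable. By Lemma 1 and rescaling, $Z\smallsetminus\Omega$ contains no ball. By (H3), it is a finite disjoint union of graphs over subsets of $F^{m-1}$. Add the graph function to $f$ and induct on $m$. ∎

Definable choice can fail in our structures. The next lemma replaces it.

**Lemma 3.** *Let $A\subset Y\times\mathcal O\times F^m$ be definable, with all fibres $A_{y,t}$ nonempty. There are $\rho>0$ and a definable family of maps $\sigma_b:\mathcal O\to F^m$ such that, for each $y$, some $\sigma_b$ satisfies $\sigma_b(t)\in A_{y,t}$ on a ball of radius $\rho$.*

*Proof.* Let $m=1$. By (H1) with parameters $(y,t)$, each $A_{y,t}$ contains a point $a_i(y,t)$ or a ball $B_{(y,t),\beta}$ as in (2). Colour $(y,t)$ by the set of $i$ and $\beta$ for which this happens. On the ball given by Lemma 1, a map $t\mapsto a_i(y,t)+c$ works, with $c=0$ or $c=\alpha\varpi^e$. These maps lie in one definable family, with parameters $b=(i,y,c)$.

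For $m>1$, choose the first coordinate in this way. The triples $(y,b,t_0)$ for which the choice works on $B(t_0,\rho)$ form a definable set. Take it as the new parameter set, rescale the ball to $\mathcal O$, and apply induction to the fibres of $A$ over $(y,t,\sigma_b(t))$. ∎

**Lemma 4.** *Let $(S_y)$ be a definable family of open subsets of $F^m$, and let $f_0,\dots,f_k$ be definable families of $C^1$ functions on them. There is a constant $C$ with the following property. Suppose that for some $y$ and some $M_0,\dots,M_k>0$ we have, on $S_y$,*
$$|f_i|\le M_i\quad(i\ge1),\qquad |df_0|\le M_0\max_{i\ge1}\frac{|df_i|}{M_i},$$
*the second inequality holding on every tangent vector. Then every ball contained in $f_0(S_y)$ has radius at most $CM_0$.*

*Proof.* Use as parameters the triples $(y,a,s)$ with $a+s\mathcal O\subset f_0(S_y)$. Lemma 3 gives a map $\sigma:B\to S_y$ with $f_0(\sigma(t))=a+st$. Here $\sigma$ belongs to a fixed definable family and $B$ has fixed radius.

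By (H2) and (P), we may shrink $B$ to a fixed radius $\rho$ so that the conclusion of (H2) holds on $B$ for the coordinates of $\sigma$ and for all $f_i\circ\sigma$. For $i\ge1$, the bound $|f_i|\le M_i$ then gives $|(f_i\circ\sigma)'|\le M_i/\rho$. Evaluating the second inequality on $\sigma'(t)$ gives $|s|\le M_0/\rho$. ∎

## 3. Integration

**Proposition 5.** *For every frame on $Y\times F^m$ there is a frame on $Y$ with the following property. For each $f$ adapted to the first, there is $g$ adapted to the second such that $g(y)=\int f(y,t)\,dt$ whenever $f(y,\cdot)$ is integrable.*

*Proof.* By Fubini's theorem we may assume $m=1$. Write $f=\sum c_j\psi(h_j)$. Choose one preparation satisfying (H1) for the colouring and (H2) for all $h_j$. Let $I$ be the index set in (2). Represent each $N$-ball of $P_y$ by its index $\beta$ with least $i$. This gives a definable family of sets $I_y\subset I$.

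Call $(j,\beta)$ *small* for $y$ if $\beta\in I_y$ and $h_j(y,B_{y,\beta})$ has diameter at most $1$. By (1), only small pairs contribute to the integral.

Apply (H1) to the colouring
$$(y,s)\mapsto\{(j,\beta):s\in h_j(y,B_{y,\beta})\},$$
obtaining $N'$ and $P'_y$. If $s\in h_j(y,B_{y,\beta})$, then either $s\in P'_y$ or this image contains the $N'$-ball around $s$. For a small pair it follows that $\operatorname{dist}(s,P'_y)\le q^{N'}$.

Let $\theta_\nu(y)$ be the finitely many definable functions obtained by adding representatives of $\varpi^{-N'}\mathcal O/\mathcal O$ to the elements of $P'_y$. For each small pair, $h_j(y,B_{y,\beta})\subset\theta_\nu(y)+\mathcal O$ for some $\nu$. Assign to the pair the least such $\nu$. Then for $\beta\in I_y$,
$$\int_{B_{y,\beta}}f(y,t)\,dt=\sum_\nu b_\nu(y,\beta)\,\psi(\theta_\nu(y)).$$
Here $b_\nu(y,\beta)$ is $q^{-e-N}$ times the sum of the constants $c_j(y,B_{y,\beta})$, over those $j$ for which $(j,\beta)$ is small and assigned $\nu$. Put $b_\nu(y,\beta)=0$ for $\beta\notin I_y$.

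Colour $y$ by the set $I_y$, the assignment $(j,\beta)\mapsto\nu$, and the set of pairs $(\beta,w)$ with $\beta\in I_y$ and $w$ belonging to the colour of $B_{y,\beta}$. This colour determines the sequences $b_\nu(y,\cdot)\in\mathbb C^I$.

These sequences need not be summable individually. Fix a linear functional $\Sigma:\mathbb C^I\to\mathbb C$ that extends summation on $\ell^1(I)$, and put
$$g(y)=\sum_\nu\Sigma\big(b_\nu(y,\cdot)\big)\,\psi(\theta_\nu(y)).$$
By linearity, $g(y)$ is the integral whenever $f(y,\cdot)$ is integrable. The new colouring and the $\theta_\nu$ depend only on the original frame. ∎

Likewise, for $f\in\mathscr C^{\exp}(Y\times F^m)$ there is $g\in\mathscr C^{\exp}(Y)$ that equals the integral wherever $f(y,\cdot)$ is integrable ([CGH, Theorem 3.2.1]; see [AC, §2]).

From now on $\mathcal A$ denotes either class in Theorem B. Both classes contain indicators of definable sets. Both are closed under integration, complex conjugation and definable pullback.

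As an example, let $u$ be of class $\mathcal E$ on $F^d$, and put $\delta=1/\max(\rho,|\xi|)$. Then
$$\hat u(\mathbf 1_{B(\xi,\rho)})=(\rho/\delta)^d\int_{|z|\le1/\rho}u(\mathbf 1_{B(z,\delta)})\,\psi(-\xi\cdot z)\,dz.$$
So $\hat u$ is also of class $\mathcal E$.

## 4. Wave packets

For $\xi\in F^d$ define $k(\xi)$ and $r(\xi)$ by
$$q^{k(\xi)}=\max(1,|\xi|),\qquad r(\xi)=q^{-\lfloor 2k(\xi)/3\rfloor}.$$
Both are constant on $B(\xi,1/r(\xi))$. Therefore the *tiles*
$$T(x,\xi)=B(x,r(\xi))\times B(\xi,1/r(\xi))$$
partition $F^{2d}$ into compact open sets of volume $1$. As $|\xi|\to\infty$,
$$1/r(\xi)=o(|\xi|),\qquad |\xi|\,r(\xi)^2\to0.\tag{3}$$

Define the wave packets
$$\phi_{x,\xi}(z)=\mathbf 1_{B(x,r(\xi))}(z)\,\psi(\xi\cdot(x-z)).$$
Call a function $G$ on $F^{2d}$ *covariant* if
$$G(x',\xi')=\psi(\xi\cdot(x'-x))\,G(x,\xi)\quad\text{for all }(x',\xi')\in T(x,\xi).\tag{4}$$
The packets themselves satisfy (4). For a distribution $v$ on an open set $U\subset F^d$, put $G_v(x,\xi)=v(\phi_{x,\xi})$ if $B(x,r(\xi))\subset U$, and $G_v(x,\xi)=0$ otherwise. Then $G_v$ is covariant.

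For $A\subset F^{2d}$, let $A^\infty$ be the set of limits
$$(x,\eta)=\lim_i(x_i,\xi_i/\lambda_i),\qquad \eta\ne0,\quad (x_i,\xi_i)\in A,\quad|\lambda_i|\to\infty.$$
This set is definable if $A$ is, and the operation commutes with finite unions. By (3), $A^\infty$ does not change if $A$ is replaced by the union of the tiles that meet it.

**Lemma 6.** *$\mathrm{WF}(v)$ is the part of $\{G_v\ne0\}^\infty$ lying over $U$.*

*Proof.* For a ball $B\subset U$, put $\hat v_B(\xi)=v(\mathbf 1_B(z)\psi(-\xi\cdot z))$. Suppose $r=r(\xi)\le\operatorname{rad}B$. Then
$$G_v(x,\xi)=r^d\int_{B(\xi,1/r)}\hat v_B(\zeta)\,\psi(\zeta\cdot x)\,d\zeta\qquad(x\in B),$$
$$\hat v_B(\xi)=r^{-d}\int_BG_v(x,\xi)\,\psi(-\xi\cdot x)\,dx.$$

Suppose $(x_0,\eta_0)\notin\mathrm{WF}(v)$. There are a ball $B\ni x_0$ and a neighbourhood $V$ of $\eta_0$ such that $\hat v_B=0$ on $\lambda V$ for large $|\lambda|$. If $(x_i,\xi_i/\lambda_i)\to(x_0,\eta_0)$ with $|\lambda_i|\to\infty$, then eventually $B(\xi_i,1/r(\xi_i))\subset\lambda_iV$, by (3). The first formula gives $G_v(x_i,\xi_i)=0$ for large $i$.

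Conversely, suppose $(x_0,\eta_0)\notin\{G_v\ne0\}^\infty$. Then $G_v=0$ on $U_0\times\lambda V$ for large $|\lambda|$, for some neighbourhood $U_0\times V$ with $V$ bounded away from $0$. Apply the second formula to each ball $B\subset U_0$. ∎

**Lemma 7.** *Every covariant $G$ equals $G_v$ for some distribution $v$ on $F^d$. If $G\in\mathcal A$, then $y\mapsto v(\mathbf 1_{K_y})$ is in $\mathcal A$ for every definable family of compact open sets $K_y$.*

*Proof.* Choose a point $(x_T,\xi_T)$ in each tile $T$, and put
$$v=\sum_TG(x_T,\xi_T)\,r(\xi_T)^{-d}\,\overline{\phi_{x_T,\xi_T}(z)}\,dz.\tag{5}$$
By (4), the terms do not depend on these choices. The function $\overline{\phi_{x_T,\xi_T}}$ and its Fourier transform are supported on the two factors of $T$. Hence a test function pairs nontrivially with only finitely many terms, and packets of distinct tiles are orthogonal. Since $\|\phi_{x,\xi}\|_2^2=r(\xi)^d$, we get $G_v=G$.

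Tiles have volume $1$, so
$$v(\mathbf 1_{K_y})=\iint G(x,\xi)\,r(\xi)^{-d}\Big(\int_{K_y}\overline{\phi_{x,\xi}(z)}\,dz\Big)dx\,d\xi.$$
This is in $\mathcal A$ by closure under integration. Note that $r(\xi)^{-d}=\operatorname{vol}B(0,1/r(\xi))$ is in $\mathcal A$ for the same reason. ∎

## 5. Charts

**Lemma 8.** *A $d$-dimensional manifold $X\subset F^n$ has a finite partition into definable clopen sets $X'$ with the following properties. A coordinate projection $\pi$ is a strict $C^1$ isomorphism from $X'$ onto an open set $U\subset F^d$. If $u$ is of class $\mathcal A$ on $X$ and $v=\pi_*(u|_{X'})$, then $G_v\in\mathcal A$. A frame for $G_v$ can be chosen depending only on $X$ and on a frame for $D_u$.*

*Proof.* Let $\pi_I$ be the projection to a set $I$ of $d$ coordinates. For $x\in X$ and $\rho\le1$, call $B(x,\rho)$ *$I$-good* if $\pi_I$ maps $B(x,\rho)\cap X$ isometrically onto $B(\pi_Ix,\rho)$. Smaller balls centred on $X$ inside an $I$-good ball are again $I$-good.

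Let $X_I$ be the open definable set of centres of $I$-good balls. For $x\in X_I$, let $B_x$ be the largest such ball around $x$. On $X_I$ the differential of $\pi_I$ is invertible, so $\pi_I$ is a local isomorphism.

The sets $X_I$ cover $X$. Indeed, choose $I$ with the largest Plücker coordinate of $T_xX$. By Cramer's rule and the strict $C^1$ inverse function theorem, $X$ is then a 1-Lipschitz graph over $F^I$ near $x$.

The fibres of $\pi_I$ on $X_I$ are discrete, hence finite by Lemma 2. By (H1), applied to each coordinate, $X_I$ is a finite union of graphs over subsets of $F^I$. By Lemma 2, it is therefore a finite union of patches $Z$ with free coordinates $J\subset I$. If $\tau:\pi_JZ\to Z$ parametrizes such a patch, put
$$X_Z=\{x\in X:\ \pi_Jx\in\pi_JZ,\ x\in B_{\tau(\pi_Jx)}\}.$$
This set is open, and $Z\subset X_Z\subset X_I$. The map $\pi_I$ is injective on $X_Z$, because two points with the same image lie in the same good ball.

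The sets $X_Z$ form a finite open cover of $X$. For $x\in X$, take the largest ball around $x$ of radius at most $1$ whose trace on $X$ lies in some $X_Z$. Assign $x$ to the first such $X_Z$. This assignment is definable and locally constant, and its fibres form the required partition.

Fix a piece $X'$, with $\pi=\pi_I$ and inverse $\sigma:U\to X'$. Let $\delta(z,\xi)$ be the largest $\delta\le q^{-k(\xi)}$ such that $B(\sigma z,\delta)$ is $I$-good and meets $X$ only inside $X'$. For fixed $\xi$, the balls $B(z,\delta(z,\xi))$ partition $U$, and $\phi_{x,\xi}$ is constant on each of them. Moreover, $v(\mathbf 1_{B(z,|s|)})=D_u(\sigma z,s)$ when $|s|=\delta(z,\xi)$. So if $B(x,r(\xi))\subset U$, then
$$G_v(x,\xi)=\frac1{1-q^{-1}}\int_U\int_{|s|=\delta(z,\xi)}|s|^{-d-1}D_u(\sigma z,s)\,\phi_{x,\xi}(z)\,ds\,dz.$$
The remaining assertions follow from §3. ∎

## 6. Proof of Theorem A

The first step shows that nonzero coefficients force some phase to be an approximate primitive of $\xi\,dx$.

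**Proposition 9.** *Fix a frame on $F^{2d}$ with phases $h_j$. Let $E$ be a closed, nowhere dense, definable set outside which all $h_j$ are $C^1$. There is $C\in q^{\mathbb Z}$ with the following property. If $G$ is covariant and adapted to the frame, then every tile on which $G\ne0$ meets one of the open definable sets*
$$S_j=\{(x,\xi)\notin E:\ |\partial_xh_j-\xi|\le C/r(\xi),\ \ |\partial_\xi h_j|\le Cr(\xi)\}.$$

*Proof.* Write $G=\sum c_j\psi(h_j)$. Use parameters $y=(x_0,\xi_0,s)$ with $|s|=r(\xi_0)$. Parametrize $T(x_0,\xi_0)$ by
$$(x,\xi)=(x_0+sa,\ \xi_0+b/s),\qquad w=(a,b)\in\mathcal O^{2d}.$$
Put $H_j(y,w)=h_j(x,\xi)-s\,\xi_0\cdot a$. By (4),
$$\sum_jc_j(x,\xi)\,\psi(H_j(y,w))=G(x_0,\xi_0).\tag{6}$$

For each $i$, apply (H2) to the $H_j$ in the variable $w_i$, with $y$ and the other coordinates as parameters. Use one $N$ for all $i$. Let $E_{i,y}$ be the set of $w$ for which $w_i$ belongs to the resulting finite set. It has empty interior.

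Colour $(y,w)$ by the following data:

- the colour of $(x,\xi)$ in the frame;
- whether $(x,\xi)\in E$, and whether $w\in E_{i,y}$, for each $i$;
- the valuations of all $\partial H_j/\partial w_i$, using the empty set where a derivative is zero or undefined.

Lemma 1 gives a monochromatic ball whose radius $\rho_0$ is independent of $y$. It avoids the preimage of $E$ and all the $E_{i,y}$, since none of these sets contains a ball. Take a subball $B$ of radius $\rho=q^{-N}\rho_0$. The $c_j$ and the $|\partial H_j/\partial w_i|$ are constant on $B$. Each coordinate segment of $B$ lies in one of the $N$-balls given by (H2).

Suppose $G(x_0,\xi_0)\ne0$. Integrating (6) over $B$ shows that $\int_B\psi(H_j)\ne0$ for some $j$. By Fubini's theorem and (1), this $j$ satisfies $|\partial H_j/\partial w_i|\le1/\rho$ on $B$ for every $i$. Finally,
$$\partial_aH_j=s(\partial_xh_j-\xi_0),\qquad\partial_bH_j=s^{-1}\partial_\xi h_j,\qquad|\xi-\xi_0|\le1/|s|.$$
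So $C=1/\rho$ works. ∎

The second step is purely geometric.

**Proposition 10.** *Let $S\subset F^{2d}$ be open and definable, and let $h:S\to F$ be definable and $C^1$. Suppose that, uniformly on $S$ as $|\xi|\to\infty$,*
$$\partial_xh=\xi+o(|\xi|),\qquad\partial_\xi h=o(1).$$
*Then $S^\infty$ lies in a finite union of conormal bundles of patches in $F^d$.*

*Proof.* Below, $\varepsilon,R,\kappa$ range over $q^{\mathbb Z}$. When they serve as parameters in Lemma 4, we represent them as norms of field elements.

**Step 1: $h=o(|\xi|)$, uniformly for $x$ in a bounded set.**

Let $S_{a,\varepsilon,R}$ be the part of $S$ where $|x-a|\le\varepsilon$ and $|\xi|=R$. If $R$ is large in terms of $\varepsilon$, then on this set
$$|dh|\le\varepsilon R\,\max\big(|dx|/\varepsilon,\ |d\xi|/R\big).$$
Apply Lemma 4 with $f_0=h$, taking the other $f_i$ to be the coordinates of $x-a$ and $\xi$. It shows that $h(S_{a,\varepsilon,R})$ contains no ball of radius greater than $C\varepsilon R$, where $C$ is independent of $a,\varepsilon,R$.

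Now apply (H1) to the colouring $(a,t)\mapsto\{(\varepsilon,R):t\in h(S_{a,\varepsilon,R})\}$. It gives an integer $N$ and finite sets $P_a$ that do not depend on $\varepsilon$ or $R$. The set $h(S_{a,\varepsilon,R})$ contains the $N$-ball around each of its points outside $P_a$. Hence it lies within distance $q^NC\varepsilon R$ of $P_a$.

For $R$ large in terms of $a$ and $\varepsilon$, we obtain $|h|\le q^NC\varepsilon R$ on $S_{a,\varepsilon,R}$. A bounded set is covered by finitely many balls $B(a,\varepsilon)$, and $\varepsilon$ is arbitrary. This proves Step 1.

**Step 2: Let $\gamma:B\to F^d$ be definable and $C^1$ on a ball $B\subset F$. There is a subball $B_0$ such that $\eta\cdot\gamma'(t)=0$ whenever $t\in B_0$ and $(\gamma(t),\eta)\in S^\infty$.**

Consider the definable family of open sets
$$\widetilde S_{\kappa,\varepsilon,R}=\{(t,x,\xi)\in B\times S:\ |x-\gamma(t)|\le\varepsilon,\ |\xi|=R,\ |\xi\cdot\gamma'(t)|\ge\kappa R\}.$$
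Let $Q_{\kappa,\varepsilon,R}\subset B$ be their projections. By (H1), there is a ball $B_0\subset B$ that is contained in or disjoint from each $Q_{\kappa,\varepsilon,R}$.

Suppose the claim fails for some $t_0\in B_0$ and some $\eta$. Fix $\kappa=|\eta\cdot\gamma'(t_0)|/|\eta|$. By the definition of $S^\infty$, for each $\varepsilon$ there are arbitrarily large $R$ with $t_0\in Q_{\kappa,\varepsilon,R}$. For these $R$ we have $B_0\subset Q_{\kappa,\varepsilon,R}$.

Both $\gamma$ and $\gamma'$ are bounded on $B$. So for $R$ large in terms of $\kappa$ and $\varepsilon$, Step 1 and the hypotheses give, on $\widetilde S_{\kappa,\varepsilon,R}$,
$$|h|\le\varepsilon R,\qquad|\partial_xh|\le R,\qquad|\partial_xh\cdot\gamma'(t)|\ge\kappa R,\qquad|\partial_\xi h|\le\varepsilon.$$
Put $w=x-\gamma(t)$. The chain rule reads
$$(\partial_xh\cdot\gamma')\,dt=dh-\partial_xh\cdot dw-\partial_\xi h\cdot d\xi.$$
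Therefore
$$|dt|\le\frac\varepsilon\kappa\max\Big(\frac{|dh|}{\varepsilon R},\ \frac{|dw|}\varepsilon,\ \frac{|d\xi|}R\Big).$$
Apply Lemma 4 with $f_0=t$, taking the other $f_i$ to be $h$ and the coordinates of $w$ and $\xi$. It gives $\operatorname{rad}B_0\le C\varepsilon/\kappa$, with $C$ independent of $\varepsilon$ and $R$. This is false for small $\varepsilon$, which proves Step 2.

**Step 3: Stratification.**

We show that the part of $S^\infty$ over any patch $Y\subset F^d$ lies in finitely many conormal bundles of patches. Taking $Y=F^d$ then proves the proposition. We induct on $e=\dim Y$; the case $e=0$ is trivial.

Let $\tau:\Omega\to Y$ be the parametrization by the free coordinates. For $1\le i\le e$, consider the definable set
$$\Omega_i=\{z\in\Omega:\ \eta\cdot\partial_i\tau(z)\ne0\text{ for some }\eta\text{ with }(\tau(z),\eta)\in S^\infty\}.$$
It contains no ball, by Step 2 applied to $\tau$ along a segment in direction $i$. By Lemma 2, $\tau(\Omega_i)$ is a finite union of patches of dimension less than $e$, and induction applies to them. Over the remaining points of $Y$, the set $S^\infty$ lies in $CN_Y$. ∎

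*Proof of Theorem A.* Work in one of the finitely many charts of Lemma 8. There $G_v$ is covariant and adapted to a frame that depends only on $X$ and on the frame of $D_u$. Lemma 6 and Proposition 9 give
$$\mathrm{WF}(v)\subset\{G_v\ne0\}^\infty\subset\bigcup_jS_j^\infty.$$
By (3), each pair $(S_j,h_j)$ satisfies the hypotheses of Proposition 10. Intersect the resulting patches with $U$ and transport them back to $X$. All these choices depend only on $X$ and the frame. ∎

## 7. Proof of Theorem B

### Necessity

Condition (1) holds for every wave front set, and (2) is Theorem A. For (3), work in a chart of Lemma 8 and put $G=G_v\in\mathcal A$. By Lemma 6, it suffices to show that $\{G\ne0\}^\infty$ is an $\mathcal A$-locus.

Suppose $\mathcal A=\mathscr C^{\exp}$. By Lemmas 6 and 7, this set is the wave front set of a $\mathscr C^{\exp}$-class distribution on $F^d$. The theorem of [CHLR] quoted in §1 applies.

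Suppose $\mathcal A=\mathcal E$. For $w=(x,\eta)$ with $\eta\ne0$, and integers $k,l\ge0$, define the compact open set
$$A_{k,l}(w)=\{(x',\lambda\eta'):\ |(x',\eta')-w|\le q^{-k},\ |\lambda|=q^l\}.$$
The function $G$ is locally constant by (4). Thus $w\notin\{G\ne0\}^\infty$ if and only if $\int_{A_{k,l}(w)}G\bar G=0$ whenever $\min(k,l)$ is large.

The integrands $\mathbf 1_{A_{k,l}(w)}G\bar G$ are adapted to a single frame, independent of $k$ and $l$. Proposition 5 therefore gives
$$\int_{A_{k,l}(w)}G\bar G=\sum_{\nu=1}^Jc_{\nu,k,l}(w)\,\psi(\theta_\nu(w)),$$
where all the $c_{\nu,k,l}$ factor through one colouring.

Let $K(w)\subset\mathbb C^J$ be the subspace of vectors $b$ such that $\sum_\nu c_{\nu,k,l}(w)b_\nu=0$ whenever $\min(k,l)$ is large. It depends only on the colour of $w$. Hence the squared distance from $(\psi(\theta_\nu(w)))_\nu$ to $K(w)$ is a function in $\mathcal E$. This function is nonzero exactly on $\{G\ne0\}^\infty$.

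### Sufficiency

First let $X=U$ be open in $F^d$. Write $\Gamma=\{g\ne0\}$ with $g\in\mathcal A$, and suppose $\Gamma\subset\bigcup_{i=1}^MCN_{Y_i}$. By Lemma 2 we may assume that the $Y_i$ are patches, since subdividing a submanifold only enlarges the union of conormal bundles.

For a patch $Z$, let $\mu_Z$ be Haar measure in its free coordinates, or the unit mass if $Z$ is a point. It is finite on bounded sets and positive on nonempty open subsets of $Z$. Integration against it preserves $\mathcal A$.

**A function that detects the tiles meeting $\Gamma$.** We may assume $g$ is bounded. For $\mathcal A=\mathcal E$, divide $g=\sum c_j\psi(h_j)$ by $1+\sum|c_j|_{\mathbb C}$. For $\mathcal A=\mathscr C^{\exp}$, inspection of the generators gives $|g|_{\mathbb C}\le C|f|$ for a nowhere zero definable $f$, and we multiply by $|1/f|$. Replacing $g$ by $g\bar g$, we may also assume $g\ge0$.

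By Lemma 2, partition $U\times(F^d\smallsetminus0)$ into finitely many patches $Z$ on which $g$ is locally constant. Put
$$a(x,\xi)=\sum_Z\int_{T(x,\xi)\cap Z}g\,d\mu_Z.$$
Then $a\in\mathcal A(F^{2d})$ is constant on tiles, and it is nonzero exactly on the tiles that meet $\Gamma$.

**Covariant functions that are nonzero along the conormal bundles.** Put
$$G_i(x,\xi)=\int\phi_{x,\xi}\,d\mu_{Y_i}.$$
This function is covariant and lies in $\mathcal A$. Let $(x,\eta)\in CN_{Y_i}$ with $\eta\ne0$. By regularity of the patch, $|\eta\cdot(x-z)|\le C|x-z|^2$ for $z\in Y_i$ near $x$. By (3), $|\lambda|\,r(\lambda\eta)^2\to0$. So for all large $|\lambda|$, the packet $\phi_{x,\lambda\eta}$ equals $1$ on $Y_i\cap B(x,r(\lambda\eta))$, and
$$G_i(x,\lambda\eta)>0.\tag{7}$$

**The distribution.** To prevent cancellation, we assign different frequency shells to different $Y_i$. Let $i(\xi)\in\{1,\dots,M\}$ be congruent to $k(\xi)$ modulo $M$, and put
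$$G(x,\xi)=q^{-(3d+1)k(\xi)}\,a(x,\xi)\,G_{i(\xi)}(x,\xi).$$
This function is covariant and lies in $\mathcal A$. Let $v$ be the distribution (5). It is of class $\mathcal A$ by Lemma 7, and $\mathrm{WF}(v)=\{G\ne0\}^\infty$ by Lemma 6.

Every tile on which $G\ne0$ meets $\Gamma$, so $\mathrm{WF}(v)\subset\Gamma^\infty$. By condition (1), the part of $\Gamma^\infty$ over $U$ is $\Gamma$. Thus $\mathrm{WF}(v|_U)\subset\Gamma$.

Conversely, let $(x,\eta)\in\Gamma\cap CN_{Y_i}$. Then $a(x,\lambda\eta)>0$ for every $\lambda\in F^\times$. By (7), $G(x,\lambda\eta)\ne0$ for all large $|\lambda|$ with $i(\lambda\eta)=i$. Hence $(x,\eta)\in\mathrm{WF}(v)$. This proves $\mathrm{WF}(v|_U)=\Gamma$.

**Continuity.** On the shell $k(\xi)=k$ we have $|G_i|_{\mathbb C}\le1$, $a\le Cq^{dk}$ and $r^{-d}\le q^{dk}$. At most $q^{dk}$ tiles of this shell lie over any given point of $F^d$. So the shell contributes to (5) a locally constant function of size $O(q^{-k})$. The series converges uniformly, and $v$ has a continuous density.

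**General $X$.** Carry out this construction in each chart $\pi:X'\to U$ of Lemma 8, and transport the distributions $v|_U$ to the clopen pieces $X'$. Their sum $u$ has wave front set $\Gamma$ and a continuous density. On the definable set where $B(x,|s|)\cap X$ is compact, $D_u(x,s)$ is the sum over the charts of
$$v\big(\mathbf 1_{\pi(B(x,|s|)\cap X')}\big).$$
This lies in $\mathcal A$ by Lemma 7. ∎
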